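\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\O{{\cal O}}
\def\T{{\cal T}}
\def\m{{\mathfrak m}}
\def\ord{{\rm ord}}
\def\Sym{{\rm Sym}}

\begin{document}

\begin{center}
{\Large \bf Finite images of quasi-homogeneous singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We show that a normal isolated singularity which is the image of a
quasi-homogeneous singularity under a finite map is itself
quasi-homogeneous, provided it is $\Q$-Gorenstein and not log
terminal. The conclusion also holds for all normal surface
singularities, all isolated hypersurface singularities and some
further log terminal singularities. The map need not be Galois or
compatible with the grading. For log terminal hypersurfaces we use the
exactness of the volume form. In the main case, we regard the Euler
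vector field of the source as a multivalued vector field on the target
and prove that, after a covering \'etale outside the singular point,
the difference of any two of its branches vanishes along the
exceptional divisor of a suitable model.
\end{abstract}

\medskip
2020MSC: 14B05, 32S05, 14E30

\bigskip
\section{Introduction}

A singularity means a germ of a normal complex space of dimension
$n \geq 2$. For a singularity $X$, we write $o$ for its base point,
$\O_X$ for its local ring and $\m_X$ for the maximal ideal. A covering
is a finite surjective holomorphic map of singularities; it is
quasi-\'etale if it is \'etale in codimension 1. A vector field on $X$
is a derivation of $\O_X$. If it preserves $\m_X$, its eigenvalues are
by definition those of its action on $\m_X/\m_X^2$. We call $X$
quasi-homogeneous if it is the germ at the vertex of an affine variety
with positively graded coordinate ring. The derivation which multiplies
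a homogeneous function by its degree is then called the Euler vector
field.

\medskip
By a theorem of Lazarsfeld [L], a projective manifold which is a finite
image of a projective space is a projective space. The following local
counterpart, conjectured by Gurjar, was obtained recently in [F1] and
[F2].

\medskip
{\bf Theorem 1.1} {\it If $f: Y \to X$ is a covering and $Y$ is smooth,
then $X$ is a quotient singularity. In particular, $X$ is
quasi-homogeneous.}

\medskip
We will not use Theorem 1.1, but its last sentence raises the following
problem.

\medskip
{\bf Question 1.2} {\it Let $f: Y \to X$ be a covering with $Y$
quasi-homogeneous. Is $X$ quasi-homogeneous?}

\medskip
For Galois coverings the answer is affirmative, by a standard argument
with Levi subgroups which we recall in Proposition 2.3. In general, the
subring $\O_X \subset \O_Y$ has no relation to the grading, and the
$\C^*$-action does not lift to the Galois closure of $f$. The trace of
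the Euler vector field is a vector field on $X$, but its eigenvalues
are not evidently related to the weights of $Y$. The following is our
main result.

\medskip
{\bf Theorem 1.3} {\it Let $f: Y \to X$ be a covering, where $Y$ is
quasi-homogeneous and $X$ is an isolated singularity. Then $X$ is
quasi-homogeneous in each of the following cases.

(a) $X$ is $\Q$-Gorenstein and not log terminal.

(b) $\dim X = 2$.

(c) $X$, or a quasi-\'etale Galois covering of $X$, is a hypersurface
singularity.

(d) $X$ has a resolution whose exceptional set is a single smooth
divisor, which is a Fano manifold of Picard number 1 and dimension
$\geq 2$ with non-linear or finite variety of minimal rational
tangents.}

\medskip
No condition is imposed on the singularities of $Y$. Thus Question 1.2
is settled for surfaces, for isolated hypersurface singularities, for
non-rational Gorenstein isolated singularities, and for 3-dimensional
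terminal singularities, whose index one coverings are hypersurfaces.
For example, the germ of $x^5+y^5+z^5+x^2y^2z^2=0$ at the origin is not
a finite image of any cone. Theorem 1.3 does not answer Question 1.2
for all isolated singularities. In dimension $\geq 3$ it leaves open
those which are not $\Q$-Gorenstein, and the log terminal ones outside
(c) and (d). For the latter we have only the partial result of
Proposition 2.4.

Scheja and Wiebe [SW] showed that a normal surface singularity with a
non-nilpotent vector field is quasi-homogeneous. Outside the log
canonical case, our proof gives a version of this which holds in every
dimension and for all coverings at once.

\medskip
{\bf Theorem 1.4} {\it Let $X$ be a $\Q$-Gorenstein isolated
singularity which is not log canonical, and let $Y \to X$ be any
covering. Then every vector field on $Y$ preserves $\m_Y$. If one of
them has a non-zero eigenvalue, then both $Y$ and $X$ are
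quasi-homogeneous.}

\medskip
Section 2 contains some reductions and the case of log terminal
hypersurfaces, which follows quickly from Saito's criterion [S].

The other cases rest on a study of multivalued vector fields on $X$.
Two ideas are taken from the deformation theory of surjective morphisms
between projective varieties. One, due to Hwang, Kebekus and Peternell
[HKP], is to control sections of the pulled-back tangent bundle by
generic semipositivity. The other, which appears in [H], is to examine
the difference of two branches of such a section. In Section 3 we
formulate the property of a modification of $X$ that we need, and in
Section 4 we verify it. Section 5 shows that differences of branches
vanish on the exceptional divisor. It follows in Section 6 that the
Euler vector field and its average have the same leading term, which
finishes the proof.

\section{Proof of Theorem 1.3 when $X$ is a log terminal hypersurface}

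The first three propositions are standard in nature and will be used in
all cases.

\medskip
{\bf Proposition 2.1} {\it If a singularity $X$ has a vector field
which preserves $\m_X$ and whose eigenvalues are positive rational
numbers, then $X$ is quasi-homogeneous.}

\medskip
{\it Proof}. Embed $X$ minimally in $\C^N$ with ideal $I$ and extend
the vector field to $\C^N$. By the Poincar\'e--Dulac theorem
[A, Chapter 5], in suitable holomorphic coordinates its semisimple part
is $\sum w_i z_i \partial/\partial z_i$ with $w_i \in \Q_{>0}$. The
semisimple part preserves $I + \m^k$ for all $k$, hence it preserves
$I$. Thus $I$ is generated by weighted homogeneous polynomials. $\Box$

\medskip
{\bf Proposition 2.2} {\it Let $Y' \to Y$ be a quasi-\'etale covering.
Every vector field on $Y$ lifts to $Y'$. If $Y$ is quasi-homogeneous,
then so is $Y'$.}

\medskip
{\it Proof}. A vector field lifts outside a set of codimension 2, hence
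everywhere by normality. The lift $\xi$ of the Euler vector field
preserves $\m_Y \O_{Y'}$ and therefore its radical $\m_{Y'}$. Take the
Jordan decomposition of $\xi$ on the completion $\hat{\O}_{Y'}$. The
nilpotent part is a derivation vanishing on $\hat{\O}_Y$, so it is
zero. Hence every eigenvalue $c$ of $\xi$ has an eigenvector $x \neq 0$
in the maximal ideal of $\hat{\O}_{Y'}$. If $d$ is the degree of the
covering, the norm of $x$ is an eigenvector with eigenvalue $dc$ in the
maximal ideal of $\hat{\O}_Y$. So $dc$ is a positive integer and
Proposition 2.1 applies. $\Box$

\medskip
{\bf Proposition 2.3} {\it If a finite group $\Delta$ acts on a
quasi-homogeneous singularity $X'$, then $X = X'/\Delta$ is
quasi-homogeneous.}

\medskip
{\it Proof}. Let $G \subset {\rm GL}(\m_{X'}/\m_{X'}^2)$ be the
connected algebraic group generated by the $\Delta$-conjugates of the
one-parameter subgroup defining the grading. Its Lie algebra is
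generated by the linear parts of the conjugates of the Euler vector
field. So every element of ${\rm Lie}(G)$ is the linear part of a
vector field on $X'$.

By [M], the image of $\Delta$ lies in a Levi subgroup $L$ of
$G \cdot \Delta$, and $L$ contains a conjugate of the one-parameter
subgroup. Let $\lambda \in {\rm Lie}(L)$ be the generator of this
conjugate. The projection $\lambda_0$ of $\lambda$ to the center of
${\rm Lie}(L)$ is the average of the conjugates of $\lambda$ under a
Weyl group. These commute with each other, so $\lambda_0$ has positive
rational eigenvalues. For the same reason, so does the average
$\lambda_1$ of the $\Delta$-conjugates of $\lambda_0$. Lift $\lambda_1$
to a vector field on $X'$ and average it over $\Delta$. The result has
linear part $\lambda_1$ and descends to $X$. Since $\m_X/\m_X^2$ is a
subquotient of $\m_{X'}/\m_{X'}^k$ for large $k$, Proposition 2.1
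applies. $\Box$

\medskip
{\bf Proposition 2.4} {\it Let $f: Y \to X$ be a covering, where $Y$ is
quasi-homogeneous and $X$ is a log terminal isolated singularity whose
canonical sheaf is generated by an $n$-form $\Omega$. Then $X$ has a
vector field $\delta$ with ${\rm Lie}_{\delta}\, \Omega = \Omega$.}

\medskip
{\it Proof}. As $X$ is log terminal, $\Omega$ is square integrable near
$o$. So $\omega = f^*\Omega$ is square integrable on the smooth locus
of a neighborhood $V$ of the vertex of $Y$, which we may take to be
stable under all $t \in \C^*$ with $|t| \leq 1$. Write
$t^*\omega = \sum_{k \in {\bf Z}} t^k \omega_k$. Each $\omega_k$ is
square integrable, and its $L^2$-norm on $t \cdot V$ is $|t|^k$ times
its $L^2$-norm on $V$. The former tends to 0 with $t$. Hence
$\omega_k = 0$ for $k \leq 0$. If $\xi$ is the Euler vector field, the
integral
$$\beta = \int_0^1 t^*(\iota_{\xi}\omega)\, \frac{dt}{t}$$
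therefore converges and $d\beta = \omega$. The trace of $\beta$,
divided by $\deg f$, is a holomorphic $(n-1)$-form $\alpha$ outside a
set of codimension 2, hence on $X \setminus \{o\}$, and
$d\alpha = \Omega$. Define $\delta$ by
$\iota_{\delta}\Omega = \alpha$. It extends over $o$ by normality.
$\Box$

\medskip
{\bf Proposition 2.5} {\it In the situation of Proposition 2.4, if $X$
is a hypersurface, then it is quasi-homogeneous.}

\medskip
{\it Proof}. We may assume $X = \{h=0\} \subset \C^{n+1}$ with
$h \in \m^2$, and take for $\Omega$ the residue of
$dz_0 \wedge \cdots \wedge dz_n/h$. The vector field $\delta$ vanishes
at the isolated singular point. Extend it to $\C^{n+1}$, so that
$\delta h = ah$ for some function $a$. Then
${\rm Lie}_{\delta}\,\Omega = ({\rm div}\, \delta - a)\Omega$. If
$a(0) \neq 0$, then $h$ lies in its Jacobian ideal and $X$ is
quasi-homogeneous by [S].

Suppose $a(0)=0$. Then the linear part of $\delta$ has trace 1. The
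formal semisimple part $\delta_s$ of $\delta$ preserves the ideal $(h)$
and acts by 0 on $(h)/\m(h)$. After multiplying $h$ by a formal unit,
we may thus assume $\delta_s h=0$. The partial derivatives $h_j$ of $h$
form a regular sequence, so
$\delta_s = \sum a_{ij} h_j \, \partial/\partial z_i$ for a
skew-symmetric matrix $(a_{ij})$. The trace of its linear part is
$\sum a_{ij}(0) h_{ij}(0) = 0$, a contradiction. $\Box$

\section{Multivalued vector fields and rigid models}

From now on, $X$ is an isolated singularity. We shrink representatives
of germs without further mention. By a {\it model} of $X$ we mean a
projective modification $\pi: \tilde{X} \to X$, with $\tilde{X}$
normal, which is an isomorphism over $X \setminus \{o\}$ and such that
the reduced fiber $E = \pi^{-1}(o)$ is the support of an effective
Cartier divisor. On the open set where $\tilde{X}$ and $E$ are smooth,
whose complement has codimension $\geq 2$, we have the logarithmic
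tangent bundle $\T = T_{\tilde{X}}(-\log E)$.

Let $Z \to X$ be a Galois covering with group $\Gamma$. Let $\tilde{Z}$
be the normalization of the main component of $\tilde{X} \times_X Z$
and let $p: \tilde{Z} \to \tilde{X}$ be the projection. The divisor
$p^{-1}(E)$ is the fiber of $\tilde{Z} \to Z$ over the base point, so
it is connected.

A {\it multivalued vector field} is a derivation
$\sigma: \O_X \to \O_Z$. Its conjugates $\gamma\sigma$, for
$\gamma \in \Gamma$, are given by
$(\gamma\sigma)(x) = \gamma(\sigma(x))$. We regard $\sigma$ as a
meromorphic section of $p^*\T$, holomorphic outside $p^{-1}(E)$, and
denote by $\ord_D \sigma$ its order along a prime divisor
$D \subset \tilde{Z}$. It also extends uniquely to a derivation of the
quotient field of $\O_Z$.

We say that the model is {\it rigid} if the following holds for every
$Z$, every $\sigma$ and every component $F$ of $p^{-1}(E)$.

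\medskip
(R1) $\ord_F \sigma \geq 0$.

(R2) If $D \subset \tilde{Z}$ is a prime divisor with
$\ord_D \sigma > 0$ and $\dim (D \cap F) \geq n-2$, then
$\ord_F \sigma > 0$.

\medskip
{\bf Proposition 3.1} {\it Let $F$ be a component of $p^{-1}(E)$ and
let $w = \ord_F$ be the corresponding valuation.

(1) For all $y \in \O_Z$ we have $w(\sigma y) \geq w(y) + \ord_F\sigma$.

(2) Let $Z \to Y \to X$ be an intermediate covering and let $\xi$ be a
vector field on $Y$ whose restriction to $\O_X$ satisfies
$\ord_F \xi \geq 0$. Then $\xi$ preserves the ideals
$I_k = \{y \in \O_Y,\ w(y) \geq k\}$, in particular $I_1 = \m_Y$. Each
$I_k/I_{k+1}$ with $k \geq 1$ is a subquotient of $\m_Y/\m_Y^{k+1}$,
and each eigenvalue of $\xi$ occurs on some $I_k/I_{k+1}$ with
$k \geq 1$.}

\medskip
{\it Proof}. Near a general point of $F$, the map $p$ is
$(x, z) \mapsto (x^e, z)$ with $F = \{x=0\}$. So $p^*\T$ is the sheaf
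of vector fields logarithmic along $F$, which gives (1) and the first
assertion of (2). Clearly $\m_Y^k \subset I_k$. By Izumi's inequality
[Iz], $w$ is bounded by a constant multiple of the $\m_Z$-adic order.
As $\O_Z$ is finite over $\O_Y$, it follows that $I_k \subset \m_Y^2$
for large $k$. This proves the rest. $\Box$

\medskip
To pass from $\sigma$ to single-valued tensors, let $s_k$ be the $k$-th
elementary symmetric function of the conjugates $\gamma\sigma$,
$\gamma \in \Gamma$, computed in the symmetric algebra of $p^*\T$.
Being $\Gamma$-invariant, $s_k$ is a meromorphic section of
$\Sym^k \T$, holomorphic outside $E$.

\medskip
{\bf Proposition 3.2} {\it Let $\sigma \neq 0$, let $E_j$ be a
component of $E$ and let $e_j$ be the ramification index of $p$ over
$E_j$. Then
$$c_j := \min_{p(F) = E_j} \frac{\ord_F \sigma}{e_j}
 \; = \; \min_{k \geq 1} \frac{\ord_{E_j} s_k}{k}.$$
Suppose that $c_j = 0$. Fix $F$ over $E_j$ and let $k$ be the number of
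$\gamma \in \Gamma$ with $\ord_F (\gamma\sigma) = 0$. Then $p^*s_k|_F$
is the product of these $k$ non-zero sections $\gamma\sigma|_F$.}

\medskip
{\it Proof}. The components over $E_j$ are conjugate under $\Gamma$, so
$c_j$ is the minimum of $\ord_F(\gamma\sigma)/e_j$ over
$\gamma \in \Gamma$ for a fixed $F$. By Gauss's lemma, $\ord_F$ is a
valuation on the symmetric algebra. Each term of $s_k$ has order
$\geq k e_j c_j$ along $F$. If $k$ is the number of $\gamma$ at which
the minimum is attained, exactly one term has this order. Both
assertions follow. $\Box$

\section{Existence of rigid models}

An isolated singularity is the germ of an algebraic variety [Ar], so we
may use the minimal model program. We follow the terminology of [KM].

\medskip
{\bf Proposition 4.1} {\it Suppose that $X$ is not log terminal, and
that it is $\Q$-Gorenstein or of dimension 2. Then $X$ has a model such
that $\tilde{X}$ is $\Q$-factorial and log terminal, $(\tilde{X}, E)$
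is log canonical and $K_{\tilde{X}}+E$ is $\pi$-nef. If $X$ is
$\Q$-Gorenstein and not log canonical, we may also assume that
$K_{\tilde{X}}+E$ is big on some component of $E$.}

\medskip
{\it Proof}. Suppose that $X$ is $\Q$-Gorenstein. Take its log
canonical modification [OX, Theorem 1.1], followed by a crepant
$\Q$-factorial dlt modification [KK, Theorem 3.1]. We get
$\pi: \tilde{X} \to X$ with reduced exceptional divisor $E$ such that
$(\tilde{X},E)$ is dlt and $K_{\tilde{X}}+E$ is $\pi$-nef. By the
negativity lemma [KM, Lemma 3.39],
$$K_{\tilde{X}}+E = \pi^*K_X - B$$
with $B \geq 0$ exceptional. So all exceptional divisors have
discrepancy $\leq -1$ and lie over $o$, and $\pi$ is an isomorphism
over the smooth locus.

If $X$ is not log canonical, then $B \neq 0$. Since $-B$ is $\pi$-nef,
the support of $B$ is the whole fiber $\pi^{-1}(o)$, by the same lemma.
In this case the log canonical modification has an exceptional divisor,
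and $K_{\tilde{X}}+E$ is big on its strict transform.

If $X$ is log canonical, then $B=0$. By [BCHM] we can replace
$\tilde{X}$ by a minimal model over $X$ of the klt pair
$(\tilde{X}, \frac{1}{2}E)$. Then $-E$ is $\pi$-nef. The pair
$(\tilde{X},E)$ is still crepant to $X$, so it is log canonical and not
klt, while $\tilde{X}$ is log terminal. Hence $E \neq 0$, and again $E$
is the whole fiber.

For an arbitrary surface singularity, take a log resolution with
reduced exceptional divisor $E$ and run the $(K+E)$-minimal model
program over $X$. It does not contract all of $E$, because $X$ is not
log terminal. $\Box$

\medskip
Let $\tilde{X}$ be as in Proposition 4.1. Outside a set of codimension
3 it has quotient singularities [GKKP, Proposition 9.3]. So there it
has local quasi-\'etale charts $U \to \tilde{X}$ with $U$ smooth. If
$E_U$ is the preimage of $E$, the pair $(U, E_U)$ is log canonical.
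After enlarging the set of codimension 3, we may assume that $E_U$ is
smooth or consists of two smooth transversal branches. A holomorphic
section of $\Sym^k\T$ extends on each chart to a section of the vector
bundle $\Sym^k T_U(-\log E_U)$. Its zeros are understood in this sense.

Fix a $\pi$-ample divisor $H$, and for each component $E_j$ of $E$ put
$\alpha_j = E_j \cdot H^{n-2}$.

\medskip
We will use the following theorem of Campana and P\u{a}un
[CP, Theorem 1.3]. Let $(W', \Delta)$ be a projective log smooth pair
with rational coefficients in $[0,1]$, such that $K_{W'}+\Delta$ is
pseudo-effective. On an adapted covering $q: W'' \to W'$ one has the
orbifold tangent bundle. Near a component $\{u=0\}$ of $\Delta$ with
coefficient $a$, it is generated by $u^a \partial/\partial u$ and the
other coordinate vector fields. Then every subsheaf of a tensor power
of this bundle has degree $\leq 0$ on $q^*\alpha$, for every movable
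curve class $\alpha$ on $W'$.

\medskip
{\bf Proposition 4.2} {\it In the setting of Proposition 4.1, let $s$
be a meromorphic section of $\Sym^k\T$, holomorphic outside $E$. Let
$D = \sum d_i E_i$ be a $\Q$-divisor with $\ord_{E_i} s \geq d_i$ for
all $i$, with equality for $i=j$. Then $D \cdot \alpha_j \leq 0$. If
$D=0$, then $s$ does not vanish along any divisor of $E_j$.}

\medskip
{\it Proof}. Replacing $s$ by a power, we may assume that $D$ is
Cartier. Let $W$ be the normalization of $E_j$ and write
$(K_{\tilde{X}}+E)|_W = K_W + \Delta_W$, where $\Delta_W$ is the
different. The pair $(W, \Delta_W)$ is log canonical and
$K_W + \Delta_W$ is nef.

Consider a general point of a prime divisor $P \subset W$, a chart $U$
at its image, and a branch $\{x=0\}$ of $E_U$ which covers $W$ near
this point. The covering is given by $u = y^m$, where $P = \{u=0\}$. If
$E_U$ is smooth, the coefficient of $P$ in $\Delta_W$ is $1-1/m$, and
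$\partial/\partial y = m u^{1-1/m} \partial/\partial u$. If
$E_U = \{xy=0\}$, the coefficient is 1, and
$y\, \partial/\partial y = m u\, \partial/\partial u$. Thus the
restriction of $T_U(-\log E_U)$ to the branch is an extension of the
orbifold tangent bundle of $(W,\Delta_W)$ by the trivial line bundle
with the canonical generator $x\, \partial/\partial x$.

Now $s$ is a holomorphic section of $\Sym^k \T \otimes \O(-D)$ with
non-zero restriction to $E_j$. The extension above induces a filtration
of $\Sym^k$. The leading term of $s|_{E_j}$ in this filtration is a
non-zero homomorphism $\bar{s}$ from $\O(D)|_W$ to the $l$-th symmetric
power of the orbifold tangent bundle, for some $0 \leq l \leq k$. It is
holomorphic outside a set of codimension 2 in the projective variety
$W$, hence algebraic, and it vanishes wherever $s|_{E_j}$ does.

Let $W' \to W$ be a log resolution which is an isomorphism outside a
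set of codimension 2 in $W$. Let $\Delta$ be the sum of the strict
transform of $\Delta_W$ and the reduced exceptional divisor. Then
$K_{W'}+\Delta$ is pseudo-effective, because $(W,\Delta_W)$ is log
canonical. The pull-back $\alpha$ of $H^{n-2}$ to $W'$ is movable. It
has degree 0 on the exceptional divisors and positive degree on all
other prime divisors. So the saturation of the image of $\bar{s}$ on
$W''$ has degree at least $(\deg q)\, D \cdot \alpha_j$ on $q^*\alpha$,
with strict inequality if $\bar{s}$ vanishes along a divisor of $W$.
Both assertions follow from the theorem of Campana and P\u{a}un. $\Box$

\medskip
{\bf Proposition 4.3} {\it The model of Proposition 4.1 is rigid.}

\medskip
{\it Proof}. Let $\sigma \neq 0$ and put $C = \sum c_i E_i$ in the
notation of Proposition 3.2. Given $j$, choose $k$ with
$\ord_{E_j} s_k = kc_j$. Proposition 4.2, applied to $s_k$ and $D=kC$,
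gives $C \cdot \alpha_j \leq 0$. The matrix
$(E_i \cdot E_j \cdot H^{n-2})$ is negative definite, as one sees on a
general complete intersection surface, and its off-diagonal entries are
non-negative. Write $C = C^+ - C^-$ with $C^{\pm} \geq 0$ having no
common component. If $C^- \neq 0$, then
$C \cdot C^- \cdot H^{n-2} > 0$, a contradiction. Thus $C \geq 0$,
which is (R1).

Suppose that (R2) fails for $D$ and $F$, so that $\ord_F\sigma=0$. Put
$E_j = p(F)$ and take $k$ as in the second part of Proposition 3.2.
Then $s_k$ is holomorphic and $\ord_{E_j}s_k=0$. Let $z$ be a general
point of an $(n-2)$-dimensional component of $D \cap F$ and let $U$ be
a chart centered at $p(z)$. Let $Z_U$ be a component of the
normalization of the germ $U \times_{\tilde{X}} (\tilde{Z},z)$. It is a
covering of $(\tilde{Z},z)$. By (R1), every $\gamma\sigma$ pulls back
to a holomorphic section of $T_U(-\log E_U)$ on $Z_U$. The pull-back of
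$\sigma$ vanishes on the preimage of $D$, hence at the base point. On
the preimage of $F$, the tensor $s_k$ is a product of conjugates, one
of which is $\sigma$. So $s_k$ vanishes at $p(z)$. Therefore $s_k$
vanishes along a divisor of $E_j$, contrary to Proposition 4.2. $\Box$

\medskip
In case (d), the role of generic semipositivity is played by
[H, Theorem 1.3]. It says that if $E$ is a Fano manifold as in (d) and
$g: F' \to E$ is a surjective morphism from a projective variety, then
every section of $g^*T_E$ is pulled back from $E$.

\medskip
{\bf Proposition 4.4} {\it A resolution as in Theorem 1.3 (d) is a
rigid model.}

\medskip
{\it Proof}. Since $E$ has Picard number 1 and is contracted,
$\O_E(-E)$ is ample, so the resolution is a model. Let $g: F' \to E$ be
finite and surjective with $F'$ normal. We have an exact sequence
$$0 \longrightarrow \O_E \longrightarrow \T|_E \longrightarrow T_E
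\longrightarrow 0.$$
Given a section of $g^*\T$, subtract its normalized trace. By [H], the
result has zero image in $g^*T_E$. So it is a constant with trace zero.
Thus every section of $g^*\T$ descends to $E$.

We claim that if $L$ is an ample line bundle on $E$ and $e \geq 1$,
there is no non-zero homomorphism $\varphi: g^*L \to \Sym^e g^*\T$
whose values are $e$-th powers. Suppose that there is one. Choose
$N \geq 2$ with $L^N$ very ample, and two general sections $u_1, u_2$
of $L^N$. The values of $\varphi^N(u_i)$ are $Ne$-th powers. So on a
further finite covering we have $\varphi^N(u_i) = \sigma_i^{Ne}$ for
sections $\sigma_1, \sigma_2$ of the pull-back of $\T$. These descend
to $E$, and $\sigma_1/\sigma_2$ is a rational function on $E$ whose
$Ne$-th power is $u_1/u_2$. This is impossible, since $u_1/u_2$ has a
simple zero.

Let $\sigma$ be a multivalued vector field and let $e$ be the
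ramification index of $p$ over $E$. Suppose that the smallest of the
numbers $\ord_F\sigma$ is $-b<0$. If $t$ is a local equation of $E$,
then $t^b\sigma^e$ is holomorphic, and it is non-zero on some component
$F$. On the normalization of $F$ this contradicts the claim for
$L = \O_E(-bE)$. So (R1) holds.

If (R2) fails for $D$ and $F$, then $\sigma|_F$ descends to a non-zero
section of $\T|_E$ which vanishes on a divisor $D_0 \subset E$. This
contradicts the claim for $L=\O_E(D_0)$ and $e=1$. $\Box$

\section{Differences of conjugate vector fields}

Let $Z \to X$ be a Galois covering with group $\Gamma$. An element of
$\Gamma$ is a {\it reflection} if it fixes pointwise a prime divisor of
the germ $Z$.

\medskip
{\bf Proposition 5.1} {\it Let $\tilde{X}$ be a rigid model. If a
multivalued vector field $\sigma$ vanishes along a prime divisor $R$ of
the germ $Z$, then $\ord_F\sigma>0$ for every component $F$ of
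$p^{-1}(E)$.}

\medskip
{\it Proof}. Let $F^+$ be the union of the components with
$\ord_F\sigma>0$ and let $F^0$ be the union of the others. The strict
transform of $R$ meets $p^{-1}(E)$, because $R$ contains the base
point. It does so in dimension $n-2$, because $p^{-1}(E)$ is the
support of an effective Cartier divisor. By (R2), $F^+$ is not empty.

Suppose that $F^0$ is not empty either. Since $p^{-1}(E)$ is connected,
there is a point $z \in F^+ \cap F^0$. The completed local ring of the
normal space $\tilde{Z}$ at $z$ is a domain of dimension $n$. By
Grothendieck's connectedness theorem [G, XIII, Th\'eor\`eme 2.1], the
zero set of one element in such a ring cannot be disconnected by
removing a closed set of dimension $<n-2$. So
$\dim (F^+ \cap F^0) \geq n-2$, which contradicts (R2). $\Box$

\medskip
{\bf Proposition 5.2} {\it Let $\tilde{X}$ be a rigid model and suppose
that $\Gamma$ is generated by reflections. For a multivalued vector
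field $\sigma$, let
$$\delta = \frac{1}{|\Gamma|}\sum_{\gamma \in \Gamma}\gamma\sigma.$$
Then $\delta$ is a vector field on $X$, and
$\ord_F(\sigma-\delta)>0$ for every component $F$ of $p^{-1}(E)$.}

\medskip
{\it Proof}. The values of $\delta$ lie in $\O_Z^{\Gamma} = \O_X$. Let
$\tau$ be a reflection fixing the prime divisor $R$ and let $\sigma'$
be any multivalued vector field. For all $x \in \O_X$, the function
$\sigma'(x) - \tau(\sigma'(x))$ vanishes on $R$. Thus the difference
$\sigma'-\tau\sigma'$ vanishes along $R$, and by Proposition 5.1 it
vanishes along every $F$. Writing $\gamma \in \Gamma$ as a product of
reflections expresses $\sigma-\gamma\sigma$ as a sum of such
differences. So $\ord_F(\sigma-\gamma\sigma)>0$ for all $\gamma$, and
it remains to average over $\Gamma$. $\Box$

\section{Completion of the proofs of Theorems 1.3 and 1.4}

Given a covering $f: Y \to X$, let $Z \to X$ be its Galois closure. Let
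$\Gamma_0$ be the normal subgroup of the Galois group generated by the
reflections, and let $\Gamma_Y$ be the subgroup with $Y = Z/\Gamma_Y$.
Put
$$X' = Z/\Gamma_0, \qquad Y' = Z/(\Gamma_0 \cap \Gamma_Y).$$
We have coverings $Z \to Y' \to X'$. Both $X' \to X$ and $Y' \to Y$ are
quasi-\'etale and Galois, since $\Gamma_0$ contains the inertia groups
of all prime divisors.

\medskip
{\bf Proposition 6.1} {\it In cases (a), (b) and (d) of Theorem 1.3,
$X'$ is either a quotient singularity or an isolated singularity with a
rigid model.}

\medskip
{\it Proof}. By purity of the branch locus, $X' \to X$ is \'etale
outside $o$, so $X'$ is smooth outside its base point. In case (a),
$X'$ is $\Q$-Gorenstein and not log terminal by [KM, Proposition 5.20].
In case (b), either $X'$ is log terminal, hence a quotient singularity,
or it is not. So Propositions 4.1 and 4.3 cover these two cases.

In case (d), the normalization of $\tilde{X}$ in $X'$ is branched at
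most along the smooth divisor $E$. Hence it is smooth, and the reduced
preimage of $E$ is a connected \'etale covering of $E$. As Fano
manifolds are simply connected, this preimage is isomorphic to $E$. So
Proposition 4.4 applies to $X'$. $\Box$

\medskip
{\it End of the proof of Theorem 1.3}. Consider first the cases (a),
(b) and (d). By Proposition 2.3, it suffices to show that $X'$ is
quasi-homogeneous. Quotient singularities are quasi-homogeneous, so by
Proposition 6.1 we may assume that $X'$ has a rigid model. By
Proposition 2.2, $Y'$ is quasi-homogeneous. The restriction of its
Euler vector field $\xi$ to $\O_{X'}$ is a multivalued vector field.
Let $\delta$ be its average over $\Gamma_0$, a vector field on $X'$.
Fix a component $F$ of $p^{-1}(E)$, with valuation $w$. By (R1), both
$\xi$ and $\delta$ have order $\geq 0$ along $F$.

By Proposition 3.1 (2), $\delta$ preserves $\m_{X'}$, and for each
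eigenvalue $c$ of $\delta$ there is a non-zero $x \in \m_{X'}$ with
$$w(\delta x - cx) > w(x).$$
By Propositions 5.2 and 3.1 (1), we have $w(\xi x - \delta x) > w(x)$.
Consequently,
$$w(\xi x - cx) > w(x).$$
Now apply Proposition 3.1 (2) to $\xi$ on $Y'$. It shows that $c$ is an
eigenvalue of $\xi$ on a subquotient of $\m_{Y'}/\m_{Y'}^{k+1}$, where
$k = w(x)$. Since $\xi$ is the Euler vector field, $c$ is a positive
integer. Thus $X'$ is quasi-homogeneous by Proposition 2.1.

In case (c), let $X_1 \to X$ be the quasi-\'etale Galois covering by a
hypersurface singularity, possibly the identity. A component of the
normalization of $Y \times_X X_1$ is a covering of $X_1$, and it is
quasi-homogeneous by Proposition 2.2. If $X_1$ is log terminal, it is
quasi-homogeneous by Proposition 2.5. Otherwise it is so by case (a).
Proposition 2.3 completes the proof. $\Box$

\medskip
{\it Proof of Theorem 1.4}. The singularity $X'$ is isolated,
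$\Q$-Gorenstein and not log canonical. Take its model from Proposition
4.1, and a component $E_j$ on which the log canonical divisor is big.
Let $(W,\Delta_W)$ be as in the proof of Proposition 4.2. A vector
field $\xi$ on $Y$ lifts to $Y'$ by Proposition 2.2, so it defines a
multivalued vector field on $X'$. Let $\delta$ be its average over
$\Gamma_0$.

By (R1), $\delta$ is a holomorphic section of $\T$. The description in
the proof of Proposition 4.2 shows that it induces a vector field on
$W$ tangent to the support of $\Delta_W$. The complement of this
support in the smooth locus of $W$ is of log general type, so its
automorphism group is finite [Ii, Theorem 11.12]. Hence the induced
vector field is zero. Thus $\delta|_{E_j}$ is a section of the trivial
subbundle, that is, a constant multiple of $x\,\partial/\partial x$.

Let $w$ be the valuation of a component $F$ over $E_j$. By Proposition
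5.2, $\xi$ and $\delta$ have the same restriction to $F$. So there is a
constant $c$ such that
$$w(\xi y - c\, w(y)\, y) > w(y), \qquad
  w(\delta y - c\, w(y)\, y) > w(y)$$
for all non-zero $y \in \O_Z$. In particular, $\xi$ preserves $\m_Y$.
As in Proposition 3.1 (2), all eigenvalues of $\xi$ on $Y$ and of
$\delta$ on $X'$ are positive integer multiples of $c$. If $\xi$ has a
non-zero eigenvalue, then $c \neq 0$. Proposition 2.1, applied to
$\xi/c$ and $\delta/c$, shows that $Y$ and $X'$ are quasi-homogeneous.
So is $X$, by Proposition 2.3. $\Box$

\bigskip
\bigskip
{\bf References}
\medskip

[A] Arnold, V. I.: Geometrical methods in the theory of ordinary
differential equations. Second edition. Springer Verlag (1988)

[Ar] Artin, M.: Algebraic approximation of structures over complete
local rings. Publ. Math. IH\'ES {\bf 36} (1969) 23-58

[BCHM] Birkar, C., Cascini, P., Hacon, C. D. and McKernan, J.:
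Existence of minimal models for varieties of log general type. J. Amer.
Math. Soc. {\bf 23} (2010) 405-468

[CP] Campana, F. and P\u{a}un, M.: Foliations with positive slopes and
birational stability of orbifold cotangent bundles. Publ. Math. IH\'ES
{\bf 129} (2019) 1-49

[F1] Local structure of finite morphisms from smooth varieties.
Preprint, arXiv:2612.27890 (2026)

[F2] Finite covers and quotient singularities. Preprint,
arXiv:2612.24504 (2026)

[G] Grothendieck, A.: Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2). North-Holland
(1968)

[GKKP] Greb, D., Kebekus, S., Kov\'acs, S. J. and Peternell, T.:
Differential forms on log canonical spaces. Publ. Math. IH\'ES
{\bf 114} (2011) 87-169

[H] Hwang, J.-M.: Unobstructedness of deformations of holomorphic maps
onto Fano manifolds of Picard number 1. J. reine angew. Math. {\bf 637}
(2009) 193-205

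[HKP] Hwang, J.-M., Kebekus, S. and Peternell, T.: Holomorphic maps
onto varieties of non-negative Kodaira dimension. J. Alg. Geom.
{\bf 15} (2006) 551-561

[Ii] Iitaka, S.: Algebraic geometry. Graduate Texts in Math. 76.
Springer Verlag (1982)

[Iz] Izumi, S.: A measure of integrity for local analytic algebras.
Publ. RIMS Kyoto Univ. {\bf 21} (1985) 719-735

[KK] Koll\'ar, J. and Kov\'acs, S. J.: Log canonical singularities are
Du Bois. J. Amer. Math. Soc. {\bf 23} (2010) 791-813

[KM] Koll\'ar, J. and Mori, S.: Birational geometry of algebraic
varieties. Cambridge University Press (1998)

[L] Lazarsfeld, R.: Some applications of the theory of positive vector
bundles. In {\it Complete intersections}, Lecture Notes in Math. 1092,
Springer Verlag (1984) 29-61

[M] Mostow, G. D.: Fully reducible subgroups of algebraic groups. Amer.
J. Math. {\bf 78} (1956) 200-221

[OX] Odaka, Y. and Xu, C.: Log-canonical models of singular pairs and
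its applications. Math. Res. Lett. {\bf 19} (2012) 325-334

[S] Saito, K.: Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen. Invent. math. {\bf 14} (1971) 123-142

[SW] Scheja, G. and Wiebe, H.: Zur Chevalley-Zerlegung von
Derivationen. Manuscripta Math. {\bf 33} (1980) 159-176

\end{document}
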